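\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\sO}{\mathcal O}
\newcommand{\sL}{\mathcal L}
\newcommand{\sN}{\mathcal N}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
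\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Rigid Canonical Calabi--Yau Varieties]{A Belyi Theorem for Rigid Calabi--Yau Varieties with Canonical Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We embed the set of dessins d'enfants Galois-equivariantly into the set of isomorphism classes of rigid, simply connected Calabi--Yau varieties with canonical singularities. Consequently, the absolute Galois group acts faithfully on these varieties, every number field is the field of moduli of one of them, and every curve over $\Qbar$ occurs in their intersection cohomology. The same construction realizes Hurwitz spaces birationally as moduli spaces of Calabi--Yau varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Calabi--Yau variety} is, in this paper, a normal complex projective variety $Z$ with canonical singularities such that $\omega_Z\simeq\sO_Z$ and $H^i(Z,\sO_Z)=0$ for $0<i<\dim Z$. It is \emph{infinitesimally rigid} if $\Ext^1(\Omega^1_Z,\sO_Z)=0$. In that case it has no non-trivial small deformations and is defined over $\Qbar$, so $\Gal(\Qbar/\QQ)$ permutes the isomorphism classes of such varieties.

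The classical source of rigid examples is the quotient of a complex torus by a finite group. Glei\ss ner and Kotonski \cite{GK} classified the rigid three-dimensional torus quotients with isolated canonical singularities: there are $21$ of them, eight with trivial canonical sheaf. Cynk and Hulek \cite{CH} constructed examples in higher dimensions. Such varieties are arithmetically very special, because a torus with a rigid group action has complex multiplication (cf.~\cite{CD}). Beyond torus quotients, rigid Calabi--Yau threefolds have been studied mostly over $\QQ$, where they are modular \cite{GY}. Examples over quadratic fields are treated in \cite{CSS}.

This raises the question of how large the class of rigid Calabi--Yau varieties is. Does rigidity, together with the triviality of the canonical sheaf, restrict the field of moduli or the cohomology? We show that every number field and every curve over $\Qbar$ occurs, and that a classification in all dimensions would contain that of dessins d'enfants.

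A \emph{marked cover} is a finite morphism $f\colon B\to\PP^1$ from a smooth connected projective curve, together with $r\geq3$ distinct points $b_0,\ldots,b_{r-1}\in\PP^1$ outside of which $f$ is unramified. An isomorphism of marked covers consists of compatible isomorphisms of the sources and of the targets which respect the ordered points. For $r=3$, marked covers are dessins d'enfants. Our main result is the following.

\begin{Theorem}\label{theo:main}
To every marked cover $f\colon B\to\PP^1$ one can attach a simply connected, $\QQ$-factorial Calabi--Yau variety $Z(f)$ such that:
\begin{enumerate}
\item $Z(f)\simeq Z(f')$ if and only if $f\simeq f'$.
\item $Z(f)^\sigma\simeq Z(f^\sigma)$ for all $\sigma\in\Aut(\CC)$. If $f$ is defined over $\Qbar$, then so is $Z(f)$.
\item The Kuranishi space of $Z(f)$ is smooth of dimension $r-3$, and the Kuranishi family is obtained by moving the marked points. In particular, $Z(f)$ is infinitesimally rigid if $r=3$.
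\item The Hodge structure $H^1(B,\QQ)(-2)$ is a direct summand of the intersection cohomology $IH^5(Z(f),\QQ)$, and hence of the fifth cohomology of every resolution of $Z(f)$.
\end{enumerate}
\end{Theorem}

Item (3) concerns all flat deformations, not only the locally trivial ones. Recall that the \emph{field of moduli} of $Z$ is the fixed field of $\{\sigma\in\Aut(\CC)\mid Z^\sigma\simeq Z\}$.

\begin{Corollary}\label{cor:rigid}
Every number field $K\subset\CC$ is the field of moduli of an infinitesimally rigid, simply connected Calabi--Yau variety. In particular, $\Gal(\Qbar/\QQ)$ acts faithfully on the isomorphism classes of these varieties. Moreover, the first cohomology of every smooth projective curve over $\Qbar$ occurs, up to a Tate twist, in the intersection cohomology of one of them.
\end{Corollary}

\begin{Corollary}\label{cor:moduli}
Every component of a Hurwitz space of marked covers is birational to a component of a moduli space of polarized Calabi--Yau varieties. In particular, so is every irreducible curve defined over $\Qbar$.
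\end{Corollary}

The dimension of $Z(f)$ is very large and depends on $f$, and its singularities are not isolated. We make no claim about smooth Calabi--Yau varieties or about a fixed dimension, and item (1) concerns isomorphism classes rather than birational classes.

Results of this kind were known for surfaces of general type. The Galois action is faithful on the irreducible and on the connected components of their moduli space, by Easton--Vakil \cite{EV} and Bauer--Catanese--Grunewald \cite{BCG}. It is also faithful on Beauville surfaces, which are rigid, by Gonz\'alez-Diez and Jaikin-Zapirain \cite{GJ}. On the Calabi--Yau side, the closest construction is that of Biswas and Brambila-Paz \cite{BB}. They computed the deformations of an anticanonical hypersurface in a smooth moduli space of vector bundles on a curve. These include the deformations of the curve, but also the many deformations of the equation, so such a hypersurface is far from rigid.

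Our method removes all parameters other than those of the curve. The moduli space $N$ of rank two bundles with trivial determinant is a Fano variety of index four, and a finite Heisenberg group acts irreducibly on the sections of its theta bundle. We use distinguished eigenvectors as the coefficients of four Fermat equations over $N$, and divide by a group of monomial symmetries in the spirit of Greene and Plesser \cite{GP}. The symmetries determine each coefficient up to a scalar, which can be absorbed into a coordinate. Since the equations are not general, Bertini's theorem says nothing about the singularities. We control them by combining the irreducibility of the Heisenberg representation with Berndtsson's positivity theorem.

\medskip
Here is an outline of the paper. Section~\ref{sec:prelim} recalls what we need about $N$. In Section~\ref{sec:constr}, we attach a quotient $Z(C,H)$ to a possibly disconnected curve $C$ with a group of automorphisms $H$. Its singularities are studied in Section~\ref{sec:sing} and its deformations in Section~\ref{sec:def}. In Section~\ref{sec:class}, we compute fundamental groups and recover $(C,H)$ from the quotient. The main theorem and its corollaries are deduced in Section~\ref{sec:proof}.

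\section{Preliminaries}\label{sec:prelim}

Let $C$ be a smooth connected projective curve of genus $g\geq6$. Denote by $N=N(C)$ the moduli space of semistable rank two bundles on $C$ with trivial determinant, and by $N^\circ$ the stable locus. The group $J(C)[2]$ acts on $N$ by tensor product. We write $\Theta$ for tangent sheaves and use the following known facts.

\begin{Theorem}\label{theo:facts}\
\begin{enumerate}
\item $N$ is a unirational, locally factorial projective variety of dimension $3g-3$ with rational Gorenstein singularities. Its Picard group is generated by an ample line bundle $\sL$, and $\omega_N\simeq\sL^{-4}$ \textup{(cf.~\cite{DN})}.
\item $N^\circ$ is the smooth locus of $N$, and its complement has codimension $2g-3$ \textup{\cite{NR1}}. Moreover, $N^\circ$ is simply connected \textup{\cite{BMP}}.
\item $\sL$ is globally generated and $h^0(\sL)=2^g$. The projective action of $J(C)[2]$ on $H^0(\sL)$ is the irreducible Heisenberg representation, whose commutator pairing is the Weil pairing \textup{\cite{Bea}}.
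\item The fixed locus of a non-zero $\alpha\in J(C)[2]$ in $N^\circ$ is non-empty of pure dimension $g-1$ \textup{\cite{NR3}}.
\item Every isomorphism $N(C)\to N(C')$ has the form $E\mapsto\varphi_*E\otimes\alpha$, for an isomorphism $\varphi\colon C\to C'$ and some $\alpha\in J(C')[2]$ \textup{(\cite{KP}, \cite[Theorems 1.1 and 1.2]{BGM})}.
\end{enumerate}
\end{Theorem}

The deformations of the moduli space in odd degree were determined by Narasimhan and Ramanan. We transfer their result to $N^\circ$ by their Hecke correspondence.

\begin{Lemma}\label{le:KS}
We have $H^1(N^\circ,\sO)=0$, and the Kodaira--Spencer map $H^1(C,\Theta_C)\to H^1(N^\circ,\Theta)$ is an isomorphism.
\end{Lemma}

\begin{proof}
Since $N$ is Cohen--Macaulay and smooth in codimension two, $H^1(N^\circ,\sO)=H^1(N,\sO)$. This group is zero by Kawamata--Viehweg vanishing.

Fix $x\in C$. Let $N'$ be the smooth moduli space of stable rank two bundles with determinant $\sO(x)$, let $\mathcal U$ be a universal bundle, and consider $\pi'\colon R=\PP(\mathcal U_x)\to N'$. By \cite[Theorems 1 and 2]{NR2}, neither $\Theta_{N'}$ nor $\ad\mathcal U_x$ has non-zero global sections, and the deformation maps
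\[
H^1(C,\Theta_C)\longrightarrow H^1(N',\Theta_{N'}),\qquad T_xC\longrightarrow H^1(N',\ad\mathcal U_x)
\]
are isomorphisms. By the relative tangent sequence of $\pi'$, the Kodaira--Spencer map $H^1(C,\Theta_C(-x))\to H^1(R,\Theta_R)$ is therefore an isomorphism of spaces of dimension $3g-2$.

A point of $R$ is a surjection $E'\to\CC_x$. Taking its kernel $E$ defines a morphism $\pi\colon R\to N$, which is a $\PP^1$-bundle $R^\circ\to N^\circ$ over the stable locus. If $E$ is not stable, then $E'$ is an extension of $\xi^{-1}(x)$ by a line bundle $\xi\subset E$ of degree zero, and $\xi$ determines the surjection. Such extensions depend on $g+(g-1)$ parameters. Hence $R\setminus R^\circ$ has codimension at least $g-1\geq5$, and removing it does not change the cohomology of vector bundles in degrees at most two.

The lines $\ell=\ker(E_x\to E'_x)$ and $E_x/\ell$ give $\Theta_\pi=\Hom(\ell,E_x/\ell)$ and $\Theta_{\pi'}\simeq\Hom(E_x/\ell,\ell)$. Thus $\Theta_\pi\simeq\omega_{\pi'}$ on $R^\circ$, and so
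\[
H^1(R^\circ,\Theta_\pi)=H^0(N',\sO)=\CC,\qquad H^2(R^\circ,\Theta_\pi)=H^1(N',\sO)=0.
\]
Also $H^0(N^\circ,\Theta)=0$, because $\Aut(N)$ is finite. The relative tangent sequence of $\pi$ now yields
\[
0\longrightarrow\CC\longrightarrow H^1(R,\Theta_R)\longrightarrow H^1(N^\circ,\Theta)\longrightarrow0.
\]
As $\pi$ deforms along with $(C,x)$, the surjection is compatible with the Kodaira--Spencer maps. So the map in the statement is a surjection between spaces of dimension $3g-3$.
\end{proof}

We also need the following special case of Berndtsson's theorem on direct images.

\begin{Theorem}[{\cite[Theorem 1.2]{Ber}}]\label{theo:Berndtsson}
Let $L$ be a line bundle on a projective manifold $Y$ such that $H^0(Y,\omega_Y\otimes L)=\CC\cdot\theta\neq0$. Let $e^{-\phi_\tau}$, $\tau\in\CC$, be a smooth metric with semipositive curvature on the pullback of $L$ to $Y\times\CC$. Then $\tau\mapsto-\log\int_Y|\theta|^2e^{-\phi_\tau}$ is subharmonic.
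\end{Theorem}

\section{Construction of the Quotients}\label{sec:constr}

\begin{Notation}\label{not:main}
From now on, $C=C_1\sqcup\dots\sqcup C_m$ is a disjoint union of smooth projective non-hyperelliptic curves of genera $g_i\geq6$, and $H$ is a subgroup of $\Aut(C)$, which may permute the components. We put $N_i=N(C_i)$ and
\[
N=\prod_iN_i,\quad \sL=\sL_1\boxtimes\dots\boxtimes\sL_m,\quad W=H^0(N,\sL),\quad V=\prod_iJ(C_i)[2],\quad\Gamma=V\rtimes H.
\]
The dimension of $W$ is $d=2^{g_1+\dots+g_m}$. We denote the smooth locus of $N$ by $N^\circ$ and fix a nowhere vanishing section $\theta$ of $\omega_N\otimes\sL^4$.
\end{Notation}

The group $\Gamma$ acts on $N$ and preserves the class of $\sL$. The lifts to $\sL$ of its elements which fix $\theta$ form a central extension
\[
1\longrightarrow\mu_4\longrightarrow\widetilde\Gamma\longrightarrow\Gamma\longrightarrow1.
\]
Preimages in $\widetilde\Gamma$ are denoted by a tilde. By Theorem~\ref{theo:facts}(3), $W$ is an irreducible representation of $\widetilde V$.

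\begin{Lemma}\label{le:group}
The group $\widetilde\Gamma$ acts faithfully on $W$, and $\widetilde V$ has exponent four.
\end{Lemma}

\begin{proof}
The group $V$ acts faithfully on $\PP(W)$, since the Weil pairing is non-degenerate. If $(\alpha,h)\in\Gamma$ acts trivially on $\PP(W)$, it therefore centralizes $V$. Then $h$ preserves each $C_i$ and acts trivially on $J(C_i)[2]$. The only non-trivial automorphism of a curve with this property is a hyperelliptic involution. So $h=1$, and hence $\alpha=0$. As $\mu_4$ acts faithfully by scalars, the first claim follows.

Let $0\neq\alpha\in J(C_i)[2]$ and choose a lift of order two to $\sL$. At a fixed point in $N^\circ$, it acts on the fibre of $\sL$ by $\pm1$. By Theorem~\ref{theo:facts}(4), it acts on the fibre of $\omega_N$ by $(-1)^{2g_i-2}=1$. Hence the lift fixes $\theta$. Thus $\widetilde V$ is generated by $\mu_4$ and by involutions which commute up to sign, and all its squares are $\pm1$.
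\end{proof}

Let $\Lambda\subset V$ be Lagrangian for the Weil pairing. Then $\widetilde\Lambda$ is abelian, and $W$ is the sum of $d$ eigenlines of $\widetilde\Lambda$ with distinct characters. These lines are permuted transitively by $\widetilde V$, and each has stabilizer $\Lambda$ in $V$. We call the lines obtained from all Lagrangians \emph{special}.

\begin{Notation}
For each $\widetilde\Gamma$-orbit of special lines, choose a non-zero vector on one of its members. Let $S\subset W$ be the union of the $\widetilde\Gamma$-orbits of these vectors, and let $M=|S|$. The set $S$ is stable under $\mu_4$ and meets every special line. In particular, it spans $W$ and $M\geq4d$.
\end{Notation}

\begin{Lemma}\label{le:pinned}
Every $\widetilde\Gamma$-equivariant map $\psi\colon S\to W$ satisfies $\psi(s)\in\CC\cdot s$ for all $s\in S$.
\end{Lemma}

\begin{proof}
Let $s$ be an eigenvector of $\widetilde\Lambda$ with character $\chi$. By Lemma~\ref{le:group}, $\chi$ takes values in $\mu_4$, so $\widetilde\Lambda=\mu_4\times\ker\chi$. The subspace of $W$ fixed by $\ker\chi$ is therefore the $\chi$-eigenspace $\CC\cdot s$. As $\ker\chi$ fixes $s$, it fixes $\psi(s)$.
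\end{proof}

Let $P_1,\ldots,P_4$ be copies of $\PP^{M-1}$, where $P_k$ has coordinates $(u_{k,s})_{s\in S}$. We define
\[
X=\{F_1=F_2=F_3=F_4=0\}\subset Y:=N\times P_1\times\dots\times P_4,\qquad F_k=\sum_{s\in S}s\otimes u_{k,s}^M.
\]
Here $F_k$ is a section of $\sN_k:=\sL\boxtimes\sO_{P_k}(M)$. We denote the projection by $p\colon X\to N$.

The group $\widetilde\Gamma$ acts on $N$ and permutes the coordinates of each $P_k$. We let $a\in\mu_M^S$ act trivially on $(N,\sL)$, and on the four projective spaces by the diagonal matrices
\begin{equation}\label{eq:diag}
(a,\ a^{-1},\ a,\ a^{-1}).
\end{equation}
This defines an action of $\widehat G=\mu_M^S\rtimes\widetilde\Gamma$ which fixes each $F_k$. The constant elements $\mu_M\subset\mu_M^S$ act trivially on $Y$. By Lemma~\ref{le:group}, the quotient $G=\widehat G/\mu_M$ acts faithfully on each $P_k$.

\begin{Definition}
We put $Z=Z(C,H):=X/G$.
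\end{Definition}

\begin{Remark}\label{rem:choices}
Another choice of $S$ multiplies each orbit by a constant. This is undone by a $G$-equivariant rescaling of the coordinates $u_{k,s}$. Hence the isomorphism class of $Z$ depends only on that of $(C,H)$. The construction is algebraic, so it commutes with $\Aut(\CC)$, and it can be carried out over $\Qbar$ if $C$ is defined over $\Qbar$.
\end{Remark}

\begin{Lemma}\label{le:basic}
The morphism $p$ is flat with integral normal fibres, and $X$ is normal and Gorenstein. There is a smooth $G$-stable open subset $U\subset p^{-1}(N^\circ)$ on which $G$ acts freely and whose complement in $X$ has codimension at least three.
\end{Lemma}

\begin{proof}
The fibre over $x\in N$ is $Q_x^4$, where $Q_x=\{\sum_ss(x)u_s^M=0\}\subset\PP^{M-1}$. Since $\sL$ is globally generated and $S$ is $\mu_4$-stable, at least four coefficients $s(x)$ are non-zero. So $Q_x$ is a smooth Fermat hypersurface of dimension at least two, or a cone over one. It is integral, smooth in codimension two and not contained in a hyperplane. Thus $X$ is a relative complete intersection over $N$. It follows that $p$ is flat and that $X$ is Gorenstein, smooth in codimension two, and hence normal.

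The fixed locus in $P_k$ of a non-trivial element of $G$ is a finite union of proper linear subspaces. Its fixed locus in $X$ therefore meets each fibre $Q_x^4$ in codimension at least four. So we can take for $U$ the set of smooth points of $p^{-1}(N^\circ)$ with trivial stabilizer.
\end{proof}

\section{The Singularities of the Quotients}\label{sec:sing}

This section is devoted to the proof of the following statement.

\begin{Proposition}\label{prop:CY}
Both $X$ and $Z$ are Calabi--Yau varieties.
\end{Proposition}

The singularities of $X$ are governed by the divisor
\[
\Delta=\frac4M\sum_{s\in S}\dv(s)\sim_\QQ-K_N.
\]
Let $E$ be a prime divisor on a projective resolution $\nu\colon\widetilde N\to N$, and let $A(E)=1+\ord_E(K_{\widetilde N}-\nu^*K_N)\geq1$ be its log discrepancy. We put
\[
W^j=\{w\in W\mid\ord_E(w)\geq j\},\qquad \beta(E)=\frac1d\sum_{j\geq1}\dim W^j.
\]
Every basis $e_1,\ldots,e_d$ of $W$ satisfies
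\begin{equation}\label{eq:basis}
\frac1d\sum_i\ord_E(e_i)\leq\beta(E),
\end{equation}
with equality if and only if each $W^j$ is spanned by the basis vectors it contains. The invariant $\beta$ goes back to Fujita and Odaka \cite{FO}. The next lemma follows the known relations of such invariants to balanced metrics \cite{RTZ} and to symmetries \cite{Zh}. We give a direct proof.

\begin{Lemma}\label{le:delta}
For every $E$, we have $A(E)\geq4\beta(E)$.
\end{Lemma}

\begin{proof}
Fix a $\widetilde V$-invariant Hermitian inner product on $W$. Choose an orthonormal basis $e_1,\ldots,e_d$ with equality in \eqref{eq:basis}, and put $a_i=\ord_E(e_i)$. Since $\sL$ is globally generated, $(\sum_i|\exp(a_i\tau)e_i|^2)^{-4}$ is a smooth semipositive metric on $\nu^*\sL^4$ over $\widetilde N\times\CC$. The space $H^0(\omega_{\widetilde N}\otimes\nu^*\sL^4)$ is spanned by $\theta$, because $K_{\widetilde N}-\nu^*K_N$ is effective and exceptional. For real $t$, let
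\[
I(t)=\int_{\widetilde N}\frac{|\theta|^2}{\bigl(\sum_i\exp(2a_it)|e_i|^2\bigr)^4}.
\]
As the metric depends only on the real part of $\tau$, Theorem~\ref{theo:Berndtsson} shows that $-\log I$ is convex.

The Hermitian form
\[
q(w)=\frac1{I(0)}\int_{\widetilde N}\frac{|w|^2\,|\theta|^2}{\bigl(\sum_i|e_i|^2\bigr)^5}
\]
on $W$ is $\widetilde V$-invariant, as one sees by computing the integral on $N^\circ$, and $\sum_iq(e_i)=1$. By Schur's lemma, $q(e_i)=1/d$ for all $i$. The derivative of $-\log I$ at $0$ is thus $8\sum_ia_iq(e_i)=8\beta(E)$. Convexity gives
\[
I(t)\leq I(0)\exp(-8\beta(E)t).
\]

Now take a small polydisc around a general point of $E$, in which $E=\{z=0\}$. There, $e_i$ is divisible by $z^{a_i}$, and $\theta$ is a unit times $z^{A(E)-1}$. On the region $|z|\leq\exp(-t)$, the denominator in $I(t)$ is bounded independently of $t$. Integrating over this region yields $I(t)\geq c\exp(-2A(E)t)$ for some $c>0$ and all large $t$. The two estimates imply $2A(E)\geq8\beta(E)$.
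\end{proof}

\begin{Lemma}\label{le:klt}
The pair $(N,\Delta)$ is klt.
\end{Lemma}

\begin{proof}
For a Lagrangian $\Lambda$, let $D_\Lambda=\frac1d\sum_i\dv(e_i)$, where the $e_i$ form an eigenbasis of $\widetilde\Lambda$. All $d$ eigenlines contain the same positive number of elements of $S$. Hence $\Delta=4\sum_\Lambda c_\Lambda D_\Lambda$, where all $c_\Lambda$ are positive and $\sum_\Lambda c_\Lambda=1$. By \eqref{eq:basis} and Lemma~\ref{le:delta},
\[
\ord_E(\Delta)\leq4\beta(E)\leq A(E).
\]
Suppose that $\ord_E(\Delta)=A(E)$. Then every eigenbasis gives equality in \eqref{eq:basis}, so $W^1$ is stable under every $\widetilde\Lambda$. These groups generate $\widetilde V$, hence $W^1$ is either $0$ or $W$. Global generation excludes the latter. So $\beta(E)=0$, which contradicts $4\beta(E)=A(E)\geq1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:CY}]
Let $\eta_k$ be the standard generator of $\omega_{P_k}(M)$. By adjunction, $\omega_X$ is generated by
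\[
\eta=\operatorname{Res}\frac{\theta\wedge\eta_1\wedge\dots\wedge\eta_4}{F_1F_2F_3F_4}.
\]
Let $x\in N^\circ$ be a point at which no $s\in S$ vanishes, and trivialize $\sL$ near $x$. The substitution $u_s=s(x)^{-1/M}v_s$ identifies $Q_x$ with the Fermat hypersurface and multiplies the residue form by $\prod_ss(x)^{-1/M}$. Integration along the fibres of $p$ therefore gives
\[
\int_{X_{\rm reg}}|\eta|^2=c\int_{N^\circ}|\theta|^2\prod_{s\in S}|s|^{-8/M}
\]
for a constant $c>0$. The right-hand side is finite by Lemma~\ref{le:klt}. Hence $\eta$ extends to a holomorphic form on a resolution of $X$, which means that $X$ has canonical singularities.

The form $\eta$ is $G$-invariant. Indeed, $\theta$ and the $F_k$ are invariant, the determinants in \eqref{eq:diag} cancel, and the sign of a permutation occurs four times. By Lemma~\ref{le:basic}, the map $X\to Z$ is \'etale in codimension one. So $Z$ is klt with $\omega_Z\simeq\sO_Z$, and hence canonical.

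Finally, for $j=1,2,3$, the bundle $\sL^{-j}=\omega_N\otimes\sL^{4-j}$ has no cohomology, by Kawamata--Viehweg vanishing. By the K\"unneth formula, the three middle terms of the Koszul resolution of $\sO_X$ on $Y$ have no cohomology either. The outer terms $\sO_Y$ and $\omega_Y$ have cohomology only in the degrees $0$ and $\dim Y$, respectively. Thus $H^i(X,\sO_X)=0$ for $0<i<\dim X$. The same follows for $Z$ by taking invariants.
\end{proof}

\section{Deformations of the Quotients}\label{sec:def}

The deformations of $C$ to which the action of $H$ extends are parametrized by a smooth germ $T$ with tangent space $H^1(C,\Theta_C)^H$. We show that $Z$ has no other deformations.

\begin{Proposition}\label{prop:def}
The varieties $Z(C_t,H)$, $t\in T$, form the Kuranishi family of $Z$. In particular,
\[
\Ext^1(\Omega^1_Z,\sO_Z)\simeq H^1(C,\Theta_C)^H.
\]
\end{Proposition}

\begin{proof}
Put $X^\circ=p^{-1}(N^\circ)$ and let $U$ be as in Lemma~\ref{le:basic}. Both $Z$ and $X^\circ$ are Cohen--Macaulay, so removing a closed subset of codimension at least three does not change $\Ext^1(\Omega^1,\sO)$. Hence
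\[
\Ext^1(\Omega^1_Z,\sO_Z)=H^1(U/G,\Theta)=H^1(U,\Theta)^G=\Ext^1(\Omega^1_{X^\circ},\sO_{X^\circ})^G.
\]
As $X^\circ$ is a reduced complete intersection in the smooth locus of $Y$, its conormal sequence gives a $G$-equivariant exact sequence
\begin{equation}\label{eq:normal}
H^0(\Theta_Y|_{X^\circ})\longrightarrow\bigoplus_{k=1}^4H^0(\sN_k|_{X^\circ})\longrightarrow\Ext^1(\Omega^1_{X^\circ},\sO_{X^\circ})\longrightarrow H^1(\Theta_Y|_{X^\circ}).
\end{equation}

We first compute the last term. Each $Q_x$ is a hypersurface of dimension greater than two. So $H^1(Q_x,\sO(j))=H^2(Q_x,\sO(j))=0$ for all $j$, and all sections of $\sO_{Q_x}(j)$ come from polynomials. By the K\"unneth formula, the Euler sequence and base change,
\[
p_*\sO_X=\sO_N,\qquad p_*(\Theta_{P_k}|_X)=H^0(\Theta_{P_k})\otimes\sO_N,\qquad R^1p_*\sO_X=R^1p_*(\Theta_{P_k}|_X)=0,
\]
and $p_*(\sN_k|_X)$ is the cokernel of $F_k\colon\sO_N\to\sL\otimes\Sym^M\CC^S$. Lemma~\ref{le:KS} extends to the product $N^\circ$ by the K\"unneth formula. Leray's spectral sequence now yields
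\[
H^1(\Theta_Y|_{X^\circ})=H^1(N^\circ,\Theta)\simeq H^1(C,\Theta_C).
\]
The last isomorphism is $H$-equivariant. The group $V$ acts trivially, since its action extends over every deformation of $C$. So the $G$-invariant part of this term is $H^1(C,\Theta_C)^H$.

Next, we show that the first map in \eqref{eq:normal} is surjective on invariants. Since $H^1(N^\circ,\sO)=0$,
\[
H^0(\sN_k|_{X^\circ})=\bigl(W\otimes\Sym^M\CC^S\bigr)/\CC F_k.
\]
An invariant class lifts to a $\widehat G$-invariant element of $W\otimes\Sym^M\CC^S$. The only monomials of degree $M$ fixed by $\mu_M^S$ are the $u_{k,s}^M$. So this element has the form $\sum_s\psi(s)\otimes u_{k,s}^M$, where $\psi\colon S\to W$ is $\widetilde\Gamma$-equivariant. By Lemma~\ref{le:pinned}, $\psi(s)=t_ss$ for scalars $t_s$. The class is therefore the image of the invariant vector field
\[
\frac1M\sum_{s\in S}t_s\,u_{k,s}\frac{\partial}{\partial u_{k,s}}.
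\]
Taking invariants in \eqref{eq:normal}, we obtain an injection
\[
\iota\colon\Ext^1(\Omega^1_Z,\sO_Z)\longrightarrow H^1(C,\Theta_C)^H.
\]

Finally, the construction works over $T$. The moduli spaces form a flat family carrying $\sL$ and the action of $\widetilde\Gamma$. The spaces $W$ form a vector bundle, and the special lines form subbundles. Extending one vector in each orbit to a local generator of its subbundle extends $S$ equivariantly. We obtain a flat family with fibres $Z(C_t,H)$. Since $p$ deforms with it, the composition of its Kodaira--Spencer map with $\iota$ is the identity. Hence both maps are isomorphisms. As $T$ is smooth, the classifying map from $T$ to the Kuranishi space of $Z$ is an isomorphism.
\end{proof}

\section{Fundamental Groups and Classification of the Quotients}\label{sec:class}

To recover $(C,H)$ from $Z$, we first identify $X$ by means of a universal cover. We then read off the factors $N_i$ from the nef cone of $X$.

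\begin{Lemma}\label{le:pi1}
The varieties $X_{\rm reg}$ and $Z$ are simply connected.
\end{Lemma}

\begin{proof}
Let $X^*\subset X^\circ$ be the open set on which $p$ is smooth. The map $X^*\to N^\circ$ is smooth and surjective with connected fibres. By \cite[Lemma 1.5]{No}, the sequence
\[
\pi_1(Q_x^4)\longrightarrow\pi_1(X^*)\longrightarrow\pi_1(N^\circ)
\]
is exact for general $x$. Both outer groups are trivial. So $X^*$ is simply connected, and by normality so are $X_{\rm reg}$ and $X$.

By Armstrong's theorem \cite{Ar}, it remains to show that $G$ is generated by elements with fixed points on $X$. An element of $\mu_M^S$ with a single non-trivial entry fixes a hyperplane in each $P_k$, so it has fixed points in every fibre. Every element of $\widetilde\Gamma$ has a fixed point $x\in N$, by the holomorphic Lefschetz formula on an equivariant resolution. It also fixes $(1:\dots:1)\in P_k$, and this point lies on $Q_x$ because $\sum_{s\in S}s=0$.
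\end{proof}

\begin{Lemma}\label{le:nef}
The variety $X$ is locally factorial, so $Z$ is $\QQ$-factorial. The pullbacks $\lambda_i$ of $\sL_i$ and $h_k$ of $\sO_{P_k}(1)$ form a basis of $\Pic(X)$ and generate the nef cone.
\end{Lemma}

\begin{proof}
Since $p$ is flat with integral fibres, $\Cl(X)/p^*\Cl(N)$ is the class group of the generic fibre. This fibre is a product of four smooth hypersurfaces of dimension at least three. By the Lefschetz theorem, its class group is generated by the $h_k$. As the $N_i$ are unirational, $\Cl(N)$ is generated by the $\sL_i$. So $\Cl(X)$ is generated by the globally generated Cartier classes $\lambda_i$ and $h_k$.

For each of the $m+4$ factors of $Y$, there is a curve in $X$ along which only this coordinate varies. For $P_k$, take a curve in some $Q_x$. For $N_i$, fix all other coordinates: the four remaining equations are sections of the ample bundle $\sL_i$, and their common zero locus has dimension at least $3g_i-7>0$. Each of these curves has positive degree on exactly one of the classes and degree zero on the others. So the classes are independent and generate the nef cone.
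\end{proof}

\begin{Proposition}\label{prop:Torelli}
If $Z(C,H)\simeq Z(C',H')$, then there is an isomorphism $C\to C'$ which conjugates $H$ to $H'$.
\end{Proposition}

\begin{proof}
We mark the objects attached to $(C',H')$ with a prime and identify $Z$ with $Z'$. By Lemmas~\ref{le:basic} and~\ref{le:pi1}, both $X$ and $X'$ restrict to the universal cover of $(U/G)\cap(U'/G')$. As they are normal and finite over $Z$, we obtain an isomorphism $X\to X'$ conjugating $G$ to $G'$.

This isomorphism matches the primitive generators of the nef cones. The class $\lambda_i$ has Iitaka dimension $3g_i-3$. Since $p_*\sO_X=\sO_N$, its section ring defines the projection $X\to N_i$. The projection $X\to P_k$ is surjective, because every section of $\sL$ has a zero. So $h_k$ has Iitaka dimension $M-1\geq4d-1>3g_i-3$, and the $h_k$ are exactly the generators of maximal Iitaka dimension.

Our isomorphism thus matches the $\lambda_i$ with the $\lambda'_j$. It descends to an isomorphism $N\to N'$ which conjugates $\Gamma$ to $\Gamma'$ and is a product of isomorphisms between the factors. By Theorem~\ref{theo:facts}(5), it is induced by an isomorphism $\varphi\colon C\to C'$ followed by an element of $V'$. The group $V'\rtimes\Aut(C')$ acts faithfully on $N'$ by the proof of Lemma~\ref{le:group}. Passing to the quotient by $V'$, we conclude that $\varphi H\varphi^{-1}=H'$.
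\end{proof}

\section{Proof of the Main Theorem~\ref{theo:main}}\label{sec:proof}

It remains to encode a marked cover $f\colon B\to\PP^1$ of degree $n$ by a pair $(C,H)$.

Let $\ell_1<\dots<\ell_{r-1}$ be the first $r-1$ primes greater than $\max(n,5)$, and let $x_i$ be a function on $\PP^1$ with divisor $b_i-b_0$. Let $C_f\to\PP^1$ be the Galois closure of the field extension
\[
\CC(\PP^1)\subset\CC(B)\bigl(x_1^{1/\ell_1},\ldots,x_{r-1}^{1/\ell_{r-1}}\bigr),
\]
and let $H_f$ be its Galois group. This cover is branched exactly over $b_0,\ldots,b_{r-1}$. Its ramification index over $b_j$ is divisible by $\ell_i$ if and only if $j\in\{0,i\}$. As $r\geq3$, the ramification indices determine the order of the marked points.

The curve $C_f$ dominates the smooth model of $y^{\ell_1}+z^{\ell_2}=1$. That curve has genus $(\ell_1-1)(\ell_2-1)/2\geq30$ and a function of odd degree $\ell_1$. If it were hyperelliptic, the Castelnuovo--Severi inequality would bound its genus by $\ell_1-1$. Hence it is not hyperelliptic, and neither is $C_f$.

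Let $\Sigma$ be the set of morphisms $C_f\to B$ over $\PP^1$. It is a transitive $H_f$-set, and $B$ is the quotient of $C_f$ by the stabilizer of any of its elements. Let $\Phi$ be the Fermat quintic curve, which is non-hyperelliptic of genus six. We define
\[
C=C_f\sqcup(\Sigma\times\Phi),\qquad H=\Aut(\Phi)^\Sigma\rtimes H_f,\qquad Z(f)=Z(C,H).
\]
Here $H_f$ acts on $C_f$ and permutes the copies of $\Phi$.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By Proposition~\ref{prop:CY} and Lemmas~\ref{le:pi1} and~\ref{le:nef}, $Z(f)$ is a simply connected, $\QQ$-factorial Calabi--Yau variety. Item (2) and the ``if'' part of (1) follow from Remark~\ref{rem:choices}.

For the converse in (1), Proposition~\ref{prop:Torelli} shows that $Z(f)$ determines $(C,H)$. The curve $C_f$ is the only component of genus greater than six, and $H_f$ is the image of $H$ in $\Aut(C_f)$. The remaining components form the $H_f$-set $\Sigma$. This recovers the cover $B\to\PP^1=C_f/H_f$ and the set of marked points, hence $n$, $r$ and the primes $\ell_i$. The ramification indices then give the order of the points.

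The quotient $\Phi\to\Phi/\mu_5^2=\PP^1$ has three branch points, so $\Aut(\Phi)$ has no non-zero invariants in $H^1(\Phi,\Theta_\Phi)$. Thus the deformations of $(C,H)$ are those of $(C_f,H_f)$. They are obtained by moving the branch points, and
\[
H^1(C,\Theta_C)^H=H^1\bigl(\PP^1,\Theta_{\PP^1}(-b_0-\dots-b_{r-1})\bigr)
\]
has dimension $r-3$. Item (3) follows from Proposition~\ref{prop:def}.

For (4), we use rational coefficients. The singular locus of $N(C_f)$ has codimension greater than three, so $IH^3(N(C_f))=H^3(N(C_f)^\circ)$. The K\"unneth component of the second Chern class of the universal adjoint bundle identifies this group with $H^1(C_f)(-1)$ (cf.~\cite{AB}, \cite{AS}). The identification is $H_f$-equivariant, and $J(C_f)[2]$ acts trivially because it preserves the adjoint bundle. Multiplying by the theta classes of the factors $N(\Phi)$ gives a $\Gamma$-stable Hodge substructure
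\[
H^1(C_f)\otimes\QQ^\Sigma(-2)\subset IH^5(N).
\]
Its invariant part is $H^1(B)(-2)$, which is therefore a direct summand of $IH^5(N/\Gamma)$. By the decomposition theorem \cite{Sa}, a surjective morphism of projective varieties makes the intersection cohomology of the target a direct summand of that of the source, as a Hodge structure. Applying this to $Z(f)\to N/\Gamma$ and to a resolution of $Z(f)$ proves (4).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rigid}]
Let $B$ be an elliptic curve over $K$ whose $j$-invariant generates $K$. By Belyi's theorem \cite{Bel}, there is a cover $f\colon B\to\PP^1$ over $K$ which is unramified outside the marked points $0,1,\infty$. If $\sigma$ fixes $K$, then $f^\sigma\simeq f$. Conversely, $f^\sigma\simeq f$ implies that $\sigma$ fixes the $j$-invariant. By Theorem~\ref{theo:main}, $Z(f)$ is infinitesimally rigid, and $Z(f)^\sigma\simeq Z(f)$ if and only if $\sigma$ is the identity on $K$. This proves the first two claims. The last one follows from item (4), applied to a Belyi map of the given curve.
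\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moduli}]
Polarize $Z(f)$ by the norm of the ample line bundle $\sum_i\lambda_i+\sum_kh_k$ on $X$. Let $\mathcal M$ be the coarse moduli space of polarized Calabi--Yau varieties with this Hilbert polynomial (cf.~\cite{Vi}), and let $\mathcal H$ be the Hurwitz component containing $f$. The construction can be carried out over a finite cover of a dense open subset of $\mathcal H$. By Theorem~\ref{theo:main}(1), it induces a generically injective rational map $\mathcal H\dashrightarrow\mathcal M$. The polarization extends uniquely to every small deformation, since $H^1(\sO)=H^2(\sO)=0$. So by Theorem~\ref{theo:main}(3), the image is dense in a component of $\mathcal M$, which is therefore birational to $\mathcal H$.

Finally, Diaz, Donagi and Harbater \cite{DDH} proved that every irreducible curve over $\Qbar$ is birational to a Hurwitz space of covers branched over $0,1,\infty$ and one moving point. This gives the second claim.
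\end{proof}

\end{document}
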